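# An Asymptotically Exact Condition for the Absence of Subharmonics of Every Order in Voltage-Mode Buck Converters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design rules against subharmonic oscillation in buck converters locate the period doubling of the nominal orbit. They do not exclude other oscillations that coexist with it. This paper determines the gain at which the first such oscillation appears, for proportional, PI and type II voltage mode control, in the usual limit of a filter resonance far below the switching frequency. The condition compares an explicit function of the duty cycle with the damping divided by the cube of the crossover frequency. Below the threshold, every trajectory converges to the nominal orbit. Above it subharmonic orbits exist, and just above it many of them are stable. The period doubling rule therefore overestimates the subharmonic-free gain by an unbounded factor. The proof uses an energy balance in which the modulator supplies energy only when it enters saturation.

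## I. Nomenclature

| Symbol | Meaning |
|---|---|
| $D$ | Nominal duty cycle, $0<D<1$ |
| $T$, $\omega_s=2\pi/T$ | Clock period and angular frequency |
| $\omega_0$, $Q_0$, $V_g$ | Resonance frequency, quality factor and dc gain of the power stage |
| $V_l$, $V_M$ | Lower level and amplitude of the ramp |
| $v_o$, $v_c$ | Output and control voltages |
| $k_v(s+\alpha\omega_0)/s$ | Controller; $\alpha=0$ is proportional control |
| $\omega_c=\omega_0\sqrt{k_vV_g/V_M}$ | Asymptotic crossover frequency |
| $\varepsilon=\omega_0T$, $\Omega=\omega_cT$, $\kappa=\Omega^2$ | Normalized resonance, crossover and gain |
| $z=\alpha\varepsilon$, $\gamma=(1/Q_0-\alpha)\varepsilon$, $\beta=\varepsilon^2-z\gamma$ | Normalized zero, net damping and stiffness |

## II. Introduction

A fixed-frequency regulator should return to its $T$-periodic orbit after any disturbance. For the voltage-mode buck converter with $\omega_0\ll\omega_s$, El Aroudi [1] proposed avoiding subharmonics by imposing

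$$\frac12-D+D^2<\frac{2}{(\omega_cT)^2}. \tag{1}$$

This rule comes from the harmonic balance of Fang and Abed [2]. Exact versions, and versions for other compensators, are available [3]–[5]. They all locate the point where a multiplier of the nominal orbit equals $-1$, so they are local. Coexisting subharmonic attractors, which they cannot detect, have been found numerically [6], [7].

Sufficient conditions for global stability have been derived from absolute stability theory and Lyapunov functions [8]–[10]. To my knowledge, none has been shown to be necessary, and the gap can be wide. For example, the matrix inequality of [9] implies $1+\operatorname{Re}T_v(j\omega)>0$ for the loop gain $T_v$. Under proportional control this requires $\omega_c<\omega_0\sqrt{1+2Q_0}/Q_0$, whereas (1) allows $\omega_c$ of order $\omega_s$.

Is there an inequality as simple as (1) that decides whether the converter is free of all subharmonics? This paper proves that, as $\omega_0/\omega_s\to0$, the necessary and sufficient condition is

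$$\Lambda(D)<\frac{\omega_0T\,(1/Q_0-\alpha)}{(\omega_cT)^3}, \tag{2}$$

where $\Lambda$ is the explicit function (5). The true limit on $\omega_c$ is thus of order $(\omega_0\omega_s^2)^{1/3}$.

Several known ideas are used. The sector description of the modulator comes from [8], [9]. Modified energies come from backward error analysis [11] and are related to ripple-corrected averaging [12]. The construction of orbits is of subharmonic Melnikov type [13]. Large numbers of attractors in weakly dissipative maps were observed in [14].

Section III collects the mathematical tools. Section IV gives the model, the theorem and an energy balance. Section V proves the theorem, and Section VI restates it in terms of crossover frequency and phase margin.

## III. Background on the Saturated Oscillator

### A. Period and action

Let $\operatorname{sat}x=\min(1,\max(0,x))$ and $U(x)=\int_D^x(\operatorname{sat}y-D)\,dy$. The points $0$ and $1$ are called *corners*. The oscillator

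$$x'=p,\qquad p'=-U'(x) \tag{3}$$

conserves $E=p^2/2+U(x)$. Its orbits consist of circular arcs in $0<x<1$ and parabolic arcs outside.

Put $\rho=\sqrt{2E}$. For each of the two corner distances $a=D$ and $a=1-D$, put

$$p_a=\sqrt{\max(\rho^2-a^2,0)},\qquad \vartheta_a=\arcsin\min(1,a/\rho).$$

Thus $p_a$ is the speed at the corner, if the orbit reaches it. The period and the action $J=\oint p\,dx$ are

$$P(E)=\sum_a\Big(2\vartheta_a+\frac{2p_a}{a}\Big),\qquad J(E)=\sum_a\Big(\rho^2\vartheta_a+ap_a+\frac{2p_a^3}{3a}\Big). \tag{4}$$

Differentiation gives $P'(E)=\sum_a p_a/(aE)$, which is positive once the orbit crosses a corner.

### B. The function $\Lambda$

Define

$$\Gamma(E)=\frac{p_D^2+p_{1-D}^2}{8},\qquad \Lambda(D)=\max_{E>0}\frac{\Gamma(E)}{J(E)}. \tag{5}$$

The maximum exists because the ratio vanishes for small $E$ and tends to zero for large $E$.

**Lemma 1.** Let $\sigma_0\approx1.934$ be the positive root of $\operatorname{arccot}\sigma+\sigma=\sigma^3/3$. Then

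$$0<\Lambda(D)=\Lambda(1-D)\le\Lambda(1/2)=\frac{3}{8\sigma_0^3}\approx0.0518 .$$

*Proof.* If $p_a=a\sigma>0$, the corresponding term of $J$ is $a^2A(\sigma)$, with $A=(1+\sigma^2)\operatorname{arccot}\sigma+\sigma+2\sigma^3/3$. The derivative of $\sigma^2/A$ has the sign of $\operatorname{arccot}\sigma+\sigma-\sigma^3/3$, which is strictly decreasing. Hence $\max\sigma^2/A=3/\sigma_0^3$. Adding the bounds for the two terms proves the inequality. For $D=1/2$, both terms attain their bound at the same energy. ∎

### C. Equidistribution of the crossing times

Let $I$ be a compact interval of energies on which $\Gamma>0$ and which contains neither $D^2/2$ nor $(1-D)^2/2$. For $E\in I$, the corners cut the orbit into two or four arcs.

**Lemma 2.** Fix $\eta>0$. Consider the energies in $I$ for which every arc duration, divided by $\Omega$, lies within $\eta$ of $1/2$ modulo 1. Their measure is bounded away from zero as $\Omega\to0$.

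*Proof.* The outer arcs last $2p_a/a$, which is a single function if $D=1/2$. Each inner arc lasts $\vartheta_D+\vartheta_{1-D}$, or twice this if there is only one.

For $a<\rho$, the $\rho$-derivatives of $2p_a/a$ and $\vartheta_a$ are $2\rho/(ap_a)$ and $-a/(\rho p_a)$. When two different radicals occur, their ratio is not rational in $\rho$. Consequently no nontrivial linear combination $\Theta$ of the distinct durations is constant.

Since $\Theta$ is analytic, the Riemann–Lebesgue lemma on its intervals of monotonicity gives $\int_I\exp(2\pi j\Theta/\Omega)\,dE\to0$. By Weyl's criterion [15], the distinct durations divided by $\Omega$ become jointly uniformly distributed modulo 1. ∎

### D. The Poincaré–Miranda theorem

A continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th component has opposite signs on the $i$th pair of opposite faces [16].

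## IV. The Voltage-Mode Buck Converter

### A. Switched model

As in [1], the converter works in continuous conduction and the controller is linear. Any ESR zero is cancelled by a controller pole, and the cancelled pair is dropped. Proportional, PI and type II control then share the loop gain

$$T_v(s)=\frac{\omega_c^2\,(s+\alpha\omega_0)}{s\,(s^2+s\omega_0/Q_0+\omega_0^2)} .$$

Assume $0\le\alpha<1/Q_0$ and $\beta>0$. The second condition is automatic if $\alpha=0$ or $Q_0>1/2$.

Measure time in clock periods, and let $u\in\{0,1\}$ be the switch state. Put $x=(v_c-V_l)/V_M$ and $e=k_v(DV_g-v_o)/V_M$. The power stage and the controller give

$$\ddot e+(\gamma+z)\dot e+\varepsilon^2e=-\kappa(u-D),\qquad \dot x=\dot e+ze.$$

Equivalently,

$$\dot x=v,\qquad \dot v=-\kappa(u-D)+F,\qquad \dot e=v-ze,\qquad F=-\gamma v-\beta e. \tag{6}$$

The modulator is latched and of trailing-edge type. In the *step* $[k,k+1)$, $u=1$ exactly on $[k,k+d_k)$. Here $d_k$ is the least $\tau\in[0,1]$ with $x(k+\tau)\le\tau$, and $d_k=1$ if there is none. Leading-edge modulation reduces to this case on replacing $u,x,D$ by $1-u,1-x,1-D$.

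The variable $\xi=x-e$ obeys

$$\dot\xi=z(x-\xi). \tag{7}$$

For $z>0$ it is the integrator state. For $z=0$ it is a constant set by the reference voltage, and the state is $(x,v)$.

Below, $C$ and the constants in $O(\cdot)$ are independent of $\varepsilon$, $\Omega$ and the initial state. In the variables $Y=(v,\varepsilon e)$, the homogeneous part of (6) is $\varepsilon$ times a fixed Hurwitz matrix. Hence

$$|Y(t)|\le C\exp(-\varepsilon t/C)|Y(0)|+C\kappa\int_0^t\exp(-\varepsilon(t-t')/C)\,|u-D|\,dt'. \tag{8}$$

The same estimate holds for the difference of two solutions, with the difference of their inputs.

Let $u^*$ be the 1-periodic wave of duty cycle $D$. Its periodic response $(v^*,e^*)$ has zero mean and is therefore $O(\kappa)$ for small $\varepsilon$. Let $x^*$ be the primitive of $v^*$ with $x^*(D)=D$. For small $\kappa$, the function $\tau-x^*(\tau)$ is increasing, so the modulator reproduces $u^*$. This is the *nominal orbit*. When $z=0$, the reference is chosen so that $\xi=x^*-e^*=D+O(\kappa)$.

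### B. Closed-form condition

A *subharmonic orbit* is a periodic solution of minimal period $N\ge2$ clock periods.

**Theorem.** Fix $D$, $Q_0$, $\alpha$ and $\lambda>0$.

**(a)** Suppose $\lambda>\Lambda(D)$. For all sufficiently small $\varepsilon$, the nominal orbit is globally asymptotically stable at every gain with $0<\Omega^3\le\gamma/\lambda$.

**(b)** Suppose $\lambda<\Lambda(D)$. There are $\Omega_1,c_1>0$ such that, whenever $\gamma/\lambda\le\Omega^3\le\Omega_1^3$, the converter has at least $c_1/\Omega$ asymptotically stable subharmonic orbits. Their minimal periods are distinct and of order $1/\Omega$.

**(c)** Let $0<\Omega_1<\Omega_2$ be arbitrary. For all sufficiently small $\varepsilon$, a subharmonic orbit exists at every $\Omega\in[\Omega_1,\Omega_2]$.

In particular, as $\varepsilon\to0$, both the first loss of global stability and the first appearance of a subharmonic occur at

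$$\Omega_{\rm cri}=(1+o(1))\,\big(\gamma/\Lambda(D)\big)^{1/3}. \tag{9}$$

Since (1) implies $\Omega^2<8$, parts (b) and (c) cover the rest of the range that (1) allows.

### C. Energy balance over one step

In this subsection $\Omega$ is small and $\varepsilon=O(\kappa)$. A superscript $+$ denotes the value at the next clock instant, and $\Delta$ denotes the increment. Define

$$B(x)=\frac{(\operatorname{sat}x)^2-\operatorname{sat}x}{2},\qquad h(x,D)=\frac{x^2}{4}-\frac D2\Big(\frac12-x+x^2\Big),\qquad G(x)=-\int_0^{\operatorname{sat}x}h(y,D)\,dy.$$

The *modified energy* is

$$\mathcal E=\frac{v^2}{2\kappa}+U(x)+(v+v^2)B(x)+\kappa G(x).$$

Take the step to be $[0,1]$ and put $g=\Delta\mathcal E-\kappa^{-1}\int_0^1Fv\,dt$. By (6),

$$g=\int_x^{x^+}\operatorname{sat}y\,dy-[x(d)-x]+\Delta\big[(v+v^2)B+\kappa G\big]. \tag{10}$$

A step is *saturated* if $x,x^+\le0$ or $x,x^+\ge1$. It is *modulated* if $x,x^+\in(0,1)$. Any other step is a *crossing*. A crossing is an *exit* if it leaves $(0,1)$ and an *entry* if it ends there.

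**Lemma 3.** Suppose $F=O(\kappa)$ and $\dot F=O(\kappa^2)$ during the step, and put $m=|v|+\kappa$.

1. On a saturated step, $g=0$.
2. On a modulated step, $g=O(v^4+\kappa^2+|Fv|)$.
3. On a crossing, $g=O(m^2)$. If moreover $|v|\le1/4$ and the corner crossed is $c$, then
$$g=\pm\tfrac12|(x-c)(x^+-c)|+O(m^3+\kappa m),$$
with $+$ for an exit and $-$ for an entry.

*Proof.* 1) If $x,x^+\le0$, then $d=0$. If $x,x^+\ge1$, then $d=1$, because $x(t)-t$ is decreasing when $|v|\le1/4$ and $x(t)$ is monotone otherwise. In both cases (10) vanishes.

For $|v|>1/4$, (10) gives $g=O(v^2)$, which proves the other two claims in that range. Assume now $|v|\le1/4$.

2) Put $\hat D=D+F(0)/\kappa$, which is bounded, and

$$b=\tfrac12(1-\hat D),\qquad f=x-\hat D,\qquad \psi(y)=y-\tfrac12y^2-\tfrac12\hat D.$$

Up to $O(\kappa^2)$, integration of (6) gives

$$d=x+vd-\kappa bd^2,\qquad \Delta v=-\kappa(d-\hat D),\qquad \Delta x=v-\kappa\psi(d).$$

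Write $\psi=\psi(x)$. Up to $O(v^4+\kappa^2)$, it follows that

$$d=x(1+v+v^2+v^3)-\kappa bx^2(1+3v),$$

$$\Delta v=-\kappa(f+vx),\qquad \Delta x=v-\kappa\psi-\kappa vx(1-x).$$

The terms of (10) therefore have the following coefficients.

| Term | $v$ | $v^2$ | $\kappa$ | $v^3$ | $\kappa v$ |
|---|---|---|---|---|---|
| $\Delta(x^2/2)$ | $x$ | $1/2$ | $-x\psi$ | $0$ | $-x^2(1-x)-\psi$ |
| $x-d$ | $-x$ | $-x$ | $bx^2$ | $-x$ | $3bx^2$ |
| $\Delta(vB)$ | $0$ | $B'$ | $-fB$ | $1/2$ | $-xB-(f+\psi)B'$ |
| $\Delta(v^2B)$ | $0$ | $0$ | $0$ | $B'$ | $-2fB$ |
| $\kappa\Delta G$ | $0$ | $0$ | $0$ | $0$ | $-h(x,D)$ |

Here $B'=x-1/2$. The first four columns sum to zero. The last sums to $h(x,\hat D)-h(x,D)=O(|F|/\kappa)$.

3) Put $y=x-c$. Both $y$ and $y^+=y+v+O(\kappa)$ are $O(m)$. Up to $O(m^3+\kappa m)$, (10) is the sum of the three terms below.

| Step | $\int_x^{x^+}(\operatorname{sat}-c)$ | $c\,\Delta x-[x(d)-x]$ | $\Delta(vB)$ |
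|---|---|---|---|
| Exit at 0 | $-y^2/2$ | $-vy$ | $vy/2$ |
| Exit at 1 | $-y^2/2$ | $0$ | $-vy/2$ |
| Entry at 0 | $(y^+)^2/2$ | $0$ | $-vy^+/2$ |
| Entry at 1 | $(y^+)^2/2$ | $-vy^+$ | $vy^+/2$ |

To the same accuracy, the sums are $-yy^+/2$ for exits and $yy^+/2$ for entries. Since $yy^+\le0$, the claim follows. ∎

Now put $p=v/\Omega$ and suppose that $(x,p,e)$ is bounded. Then $F=O(\gamma\Omega)$ and $\dot F=O(\kappa^2)$, so Lemma 3 gives

$$\Delta\mathcal E=-\gamma p^2+\begin{cases}\pm\frac12|(x-c)(x^+-c)|+O(\Omega^3)&\text{on a crossing},\\ O(\Omega^4+\gamma\Omega)&\text{otherwise}.\end{cases} \tag{11}$$

With $\hat p=p+\Omega B(x)$, we have $\mathcal E=E(x,\hat p)+O(\Omega^2)$. The expansions above also give

$$x^+=x+\Omega\hat p-\tfrac12\Omega^2U'(x)+O(\Omega^3),\qquad \hat p^+=\hat p-\tfrac12\Omega\,[U'(x)+U'(x^+)]+O(\Omega^3+\gamma). \tag{12}$$

On a crossing, the last remainder is $O(\Omega^2)$ instead. Thus the converter performs, up to these remainders, a Störmer–Verlet step of length $\Omega$ for (3).

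These expansions may be differentiated. For each type of step, $d$ is $0$, $1$ or a simple root of $x(d)=d$. The new state is therefore analytic in $(x,p,e,\Omega,\nu)$, where $\nu=\varepsilon/\kappa$, including at $\Omega=0$ and $\nu=0$. A remainder $O(\Omega^4+\gamma\Omega)$ then has the form $\Omega^4R_1+\nu\Omega^3R_2$ with analytic $R_1,R_2$, and likewise for the other remainders. On a crossing the same holds in the variable $(x-c)/\Omega$, so an $x$-derivative costs a factor $1/\Omega$.

## V. Derivation of the Stability Boundary

### A. Condition for periodic behavior: proof of (a)

Tildes denote deviations from the nominal orbit.

#### 1) Low gain

We first find $c_0>0$ such that $\kappa\le c_0\gamma$ implies global asymptotic stability for small $\varepsilon$.

On $[0,1]$, the function $\tau-x^*(\tau)$ has slope at least $1/2$. Write its inverse as $D+\phi$, extend $\phi$ by constants to $\mathbb R$, and put $\Phi(y)=\int_0^y\phi$. Then $\phi$ is nondecreasing, is 2-Lipschitz, vanishes only at 0, and satisfies $\phi^2\le4\Phi$. In every step, saturated or not,

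$$\delta_k:=d_k-D=\phi(\tilde x(k+d_k)). \tag{13}$$

Also $\int\tilde u=\delta_k$ and $\int|\tilde u|=|\delta_k|$ over the step.

Let $m_k$ be the maximum of $|\tilde v|$ on step $k$, and $o_k$ the oscillation of $\tilde v$ there. Put $W=(\tilde v^2+\beta\tilde e^2)/(2\kappa)+\Phi(\tilde x)$. With sums over $0\le k<n$, define

$$S_1=\sum m_k^2,\qquad S_2=\kappa\sum\delta_k^2,\qquad S_3=W(n)+\frac1\kappa\int_0^n(\gamma\tilde v^2+z\beta\tilde e^2)\,dt.$$

Let $C_0$ denote the squared initial deviation times a factor that may depend on all parameters but not on $n$.

By (8) and Young's convolution inequality, $\sum o_k^2\le C\kappa S_2+C_0$. Hence

$$S_1\le2(\kappa/\gamma)S_3+C\kappa S_2+C_0. \tag{14}$$

Differentiating $W$ gives $S_3=W(0)-\int_0^n(\tilde u-\phi(\tilde x))\tilde v\,dt$. Split the first factor as $(\tilde u-\delta_k)+(\delta_k-\phi(\tilde x))$. Step $k$ then contributes at most $2|\delta_k|o_k+2m_k^2$, so

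$$S_3\le C(S_1+S_2)+C_0. \tag{15}$$

The equation for $\tilde v$ gives

$$S_2=-\sum\delta_k\Delta\tilde v_k-\sum\delta_k\int_k^{k+1}(\gamma\tilde v+\beta\tilde e)\,dt.$$

By (13), $|\delta_k-\delta_{k-1}|\le2(m_k+m_{k-1})$. Summation by parts and $\phi^2\le4\Phi$ therefore bound the first sum by $CS_1+C\Omega W(n)+C_0$.

In the second sum, if $z=0$ then $\tilde e=\tilde x$, and (13) gives $-\beta\delta_k\int\tilde e\le\beta|\delta_k|m_k$. If $z>0$, then $\kappa^{-1}\int_0^n\beta^2\tilde e^2\le(\beta/z)S_3\le C\varepsilon S_3$. In either case the Cauchy–Schwarz inequality yields

$$S_2\le C(1+\gamma^2/\kappa)S_1+C(\Omega+\varepsilon)S_3+C_0. \tag{16}$$

Inequalities (14) and (16) give $S_1+S_2\le C(\kappa/\gamma+\Omega+\varepsilon)S_3+C_0$. For small $c_0$ and $\varepsilon$, (15) then gives $S_1+S_2+S_3\le C_0$.

The bound on $W(n)$ proves Lyapunov stability. The bound on $S_2$ gives $\delta_k\to0$. Then $\tilde v,\tilde e\to0$ by (8), and $\tilde x\to0$ by (13).

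It remains to treat $\lambda\Omega^3\le\gamma\le\kappa/c_0$, where Section IV-C applies.

#### 2) A uniform bound on all trajectories

By (8), $|Y|\le C\kappa/\varepsilon$ after a transient. From then on $F,\dot v=O(\kappa)$ and $\dot F=O(\kappa^2)$, so Lemma 3 applies. Put $w=\sqrt\beta\,e/\Omega$ and $\mathcal H=\mathcal E+w^2/2$. Then

$$\Delta\mathcal H=g-\int(\gamma p^2+zw^2)\,dt,\qquad \dot p,\ \dot w=O(\Omega).$$

Over a block of $n=\lceil L/\Omega\rceil$ steps, with $L\ge1$, both $p$ and $w$ change by at most $C_1L$, where $C_1\ge1$. Consider the state at the start of a block.

*Case 1: $|p|\ge2C_1L$.* The motion is monotone. There are at most two crossings and at most $2/|v|$ modulated steps. Lemma 3 gives $\sum g\le Cv^2$, with $C$ independent of $L$. The dissipation is at least $\gamma np^2/4\ge\lambda Lv^2/4$. Fix $L$ so large that $\mathcal H$ falls by at least $\Omega^2$.

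*Case 2: $|p|<2C_1L$, $z>0$ and $|w|\ge K$.* Now $v=O(\Omega)$, and the modulated steps contribute $O(\Omega^2)$ in total. Successive crossings $k<k'$ of one corner have opposite directions. Thus $v$ vanishes in $[k,k'+1]$, and $|v_k|\le C\kappa(k'-k)$. The sum of $|v_k|$ over all crossings is therefore $O(\Omega)$, so they too contribute $O(\Omega^2)$. For large $K$, the dissipation is at least $znK^2/4\ge\Omega^2K^2/C$. Fix $K$ so that $\mathcal H$ again falls by at least $\Omega^2$.

*Case 3: all other states.* Here $p$ is bounded. Either $|w|<K$, or $z=0$ and $|w|\le|x-\xi|$. If $\mathcal H$ exceeds a suitable constant $H_0$, then $|x|$ is large. The next step is saturated and does not increase $\mathcal H$. Take this single step as the block.

Such saturated steps cannot continue forever. If $u\equiv0$, then $e\to\kappa D/\varepsilon^2$ and $x$ eventually becomes positive. If $u\equiv1$, then $x$ eventually falls below 1.

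So whenever $\mathcal H>H_0$, it does not increase from block to block, and it reaches $H_0$ or less in finite time. Within a block that starts from a bounded state, the state changes by $O(1)$. Hence $(x,p,w)$ eventually stays in a bounded set that is independent of $\varepsilon$, $\Omega$ and the initial state. By (7), so does $e$.

#### 3) Decay of the saturating oscillations

Equations (11) and (12) now apply. Put $E_1=\min(D,1-D)^2/8$, and fix an integer $r$ with $r>(r+1)\Lambda/\lambda$.

Start at a clock instant with $E=E(x,p)\ge E_1$, and take a block of $\lfloor rP(E)/\Omega\rfloor$ steps. By (12) and Gronwall's inequality, the samples stay within $O(\Omega)$ of the corresponding solution of (3). Thus $\Omega\sum p_k^2=rJ(E)+O(\Omega)$.

That solution lies in $x\le D/2$ during at most $r+1$ time intervals, and every exit at 0 occurs within one of them. There, (12) gives

$$x_{k+1}-2x_k+x_{k-1}=-\Omega^2U'(x_k)+O(\Omega^3)>0.$$

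A convex sequence passes from positive to nonpositive values at most once. There are therefore at most $r+1$ exits at 0, even for a grazing orbit. The same holds at 1.

In (11), an exit contributes at most $(\Delta x)^2/8+O(\Omega^3)\le\Omega^2p_a^2/8+O(\Omega^3)$. An entry contributes at most $O(\Omega^3)$. The change of $\mathcal E$ over the block is thus at most

$$(r+1)\Omega^2\Gamma-\frac{\gamma}{\Omega}rJ+O(\gamma)\le-\frac\gamma\Omega\Big[\Big(r-(r+1)\frac{\Lambda}{\lambda}\Big)J(E_1)-O(\Omega)\Big]<0 .$$

This decrease is uniform, so $E$ eventually falls below $E_1$. Moreover, $\mathcal E-E=O(\Omega)$, and $E$ varies by $O(\Omega)$ within a block. Hence $y=(x,p)$ eventually stays in the disk $E\le2E_1$, where every step is modulated.

#### 4) Convergence without saturation

Let $\Pi(y)$ be the value of $y^+$ when the initial $e$ is set to its nominal clock value. The nominal clock value $y^*=(D,0)+O(\Omega)$ is a fixed point of $\Pi$. On the disk, in the $C^2$ norm,

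$$\Pi(y)=y+\Omega\,(p,\,D-x)+O(\Omega^2),\qquad \mathcal E\circ\Pi-\mathcal E=-\gamma p^2+O(\gamma\Omega).$$

Differentiating the second relation at $y^*$ gives $\nabla\mathcal E(y^*)=O(\gamma/\Omega)$. Define

$$V(y)=\mathcal E(y)-\mathcal E(y^*)-\nabla\mathcal E(y^*)\cdot\tilde y+\frac{\gamma}{2\Omega}\tilde x\tilde p .$$

Both $V$ and $V\circ\Pi-V$ vanish at $y^*$ together with their gradients. Since $\Delta(\tilde x\tilde p)=\Omega(\tilde p^2-\tilde x^2)+O(\Omega^2)$ in $C^2$, their Hessians are $\mathbb 1+O(\Omega)$ and $-\gamma\mathbb 1+O(\gamma\Omega)$, respectively. Hence $V$ is comparable to $|\tilde y|^2$, the function $\sqrt V$ is Lipschitz, and $V\circ\Pi\le(1-\gamma/2)V$.

Restoring the actual $e$ changes $y^+$ by $O(\beta|\tilde e|/\Omega)=O(\gamma\Omega|\tilde e|)$. Using $\tilde e=\tilde x-\tilde\xi$ and (7), we get

$$\sqrt{V^+}\le(1-\gamma/5)\sqrt V+C\gamma\Omega|\tilde\xi|,\qquad |\tilde\xi^+|\le(1-z/2)|\tilde\xi|+Cz\sqrt V .$$

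If $z=0$, then $\tilde\xi=0$. Otherwise $z/\gamma$ is a positive constant. In both cases $\sqrt V+\sqrt\Omega\,|\tilde\xi|$ decreases geometrically. This proves convergence and Lyapunov stability, and completes (a). ∎

This last step works for any fixed $\lambda>0$. The nominal orbit is therefore still locally stable when the subharmonics first appear.

### B. Condition for stable subharmonics: proof of (b)

Here $\gamma\le\lambda\Omega^3$ with $\lambda<\Lambda$. Choose an interval $I$ as in Lemma 2 and a number $\theta_0\in(1/2,3/4)$ such that $(3-4\theta_0)\Gamma>\lambda J$ on $I$. Below, $\eta$ is fixed small first, and $\Omega$ is then taken small.

#### 1) Existence

Let $E$ be an energy supplied by Lemma 2. The number of arcs is even, so $P(E)/\Omega$ is within $4\eta$ of an integer $N$. Since $P'>0$, there is $E_N=E+O(\eta\Omega)$ with $P(E_N)=N\Omega$. The lower bound on the measure shows that at least $c_1/\Omega$ different integers $N$ arise. Fix one of them.

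Near $(x,\hat p)=(D,\sqrt{2E_N})$, use the coordinates $(\tau,\mathcal E)$, where $\tau$ is the flow time of (3) from the line $x=D$. Take $|\tau|\le\Omega$, $|\mathcal E-E_N|\le\eta\Omega$, and $\xi$ bounded.

The corners are crossed transversally, so only $O(1)$ of the next $N$ steps lie within $O(\Omega)$ of a corner. By (12), these steps differ from the flow of (3) by $O(\Omega^2)$, and all others differ by $O(\Omega^3)$. The accumulated error is $O(\Omega^2)$. Writing a bar for values after $N$ steps,

$$\bar\tau-\tau=-P'(E_N)(\mathcal E-E_N)+O(\Omega^2). \tag{17}$$

Let $\tau_1$ be the first corner time on the orbit of energy $E_N$. Let $\theta$ be the fractional part of $(\tau_1-\tau)/\Omega$, and restrict $\tau$ to an interval on which $\theta$ runs through $[\theta_0,7/8]$.

By Lemma 2, every exit occurs at clock phase $\theta+O(\eta)$, and every entry at phase $\theta-\frac12+O(\eta)$. These phases stay away from the integers. The sequence of step types is therefore fixed, and the $N$-step map is smooth.

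At a crossing with phase $\theta_c$ and signed speed $p_c=\pm p_a$,

$$x-c=-\Omega p_c\theta_c+O(\Omega^2),\qquad x^+-c=\Omega p_c(1-\theta_c)+O(\Omega^2). \tag{18}$$

Since $\theta(1-\theta)-(\theta-\frac12)(\frac32-\theta)=\frac34-\theta$, summing (11) gives

$$\bar{\mathcal E}-\mathcal E=\Omega^2\Big[(3-4\theta)\Gamma(E_N)-\frac{\gamma}{\Omega^3}J(E_N)+O(\eta)\Big]. \tag{19}$$

Expression (17) has opposite signs on the faces $\mathcal E=E_N\pm\eta\Omega$. Expression (19) is positive at $\theta=\theta_0$ and negative at $\theta=7/8$. If $z>0$, add the coordinate $\xi\in[-K_1,K_1]$, with $K_1$ larger than $|x|$ along these trajectories. By (7), $\bar\xi-\xi$ has opposite signs at $\xi=\pm K_1$.

The Poincaré–Miranda theorem now gives a fixed point of the $N$-step map. Its minimal period is $N$, because it exits exactly once through each corner that it visits.

#### 2) Stability

Let $M$ be the Jacobian of the $N$-step map at this point, and $M_1$ its $(\tau,\mathcal E)$ block. Differentiating (12) shows that the sensitivities of $(x_k,\hat p_k)$ agree with those of (3) up to $O(\Omega)$.

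Next differentiate the sum of (11) with respect to $\tau$. By (18), a crossing contributes $\mp\frac12\Omega p_c^2(1-2\theta_c)+O(\Omega^2)$, with the upper sign for an exit. All other terms total $O(\Omega^2)$. The same calculation bounds the $\mathcal E$-derivative of the sum by $O(\Omega)$. Therefore

$$M_1=\begin{pmatrix}1+O(\Omega)&-P'+O(\Omega)\\ 4\Omega\Gamma\,(1+O(\eta))&1+O(\Omega)\end{pmatrix}.$$

With $q(\mu)=\det(\mu\mathbb 1-M_1)$, this gives $q(1)=4\Omega\Gamma P'(1+O(\eta))>0$.

A switching changes only $\dot v$, while the switching condition involves only $x$ and time. Each saltation matrix thus has determinant 1, and Liouville's formula gives $\det M=\exp(-(\gamma+z)N)$.

For $z>0$, one step couples $\xi$ into $(x,\hat p)$ with strength $O(\beta/\Omega)=O(\Omega^5)$, and couples back with strength $O(z)$. The off-diagonal blocks of $M$ are therefore $O(\Omega^4)$ and $O(zN)$, and its last diagonal entry is $\exp(-zN)+O(zN\Omega^4)$. For bounded $\mu$,

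$$\det(\mu\mathbb 1-M)=(\mu-\exp(-zN))\,q(\mu)+O(zN\Omega^4).$$

On $|\mu-1|\le2zN=O(\Omega^2)$, we have $q(\mu)=q(1)(1+o(1))$. A sign change then gives a real multiplier $\mu_3=\exp(-zN(1+o(1)))$, which lies in $(0,1)$.

Whether $z$ is zero or positive, the two remaining multipliers satisfy

$$\mu_1\mu_2=\exp(-\gamma N(1+o(1))),\qquad (1-\mu_1)(1-\mu_2)=q(1)(1+o(1)).$$

Since $\gamma N=O(\Omega^2)$, it follows that $(\mu_1-\mu_2)^2=-4q(1)(1+o(1))<0$. They are complex conjugates with product less than 1, so the orbit is asymptotically stable. ∎

### C. Subharmonics at higher gain: proof of (c)

Put $\delta=\min(D,1-D)/2$. Of any two consecutive integers $N$, at least one has fractional part $\{ND\}\in[\delta,1-\delta]$. For such an $N$, let $u$ be the $N$-periodic wave that is on for $0\le t<t_1$.

When $\varepsilon=0$ and $t_1=ND$, a periodic response is

$$x(t)=\{ND\}+\frac\kappa2\begin{cases}(1-D)\,t\,(ND-t),&0\le t\le ND,\\ -D\,(t-ND)(N-t),&ND\le t\le N.\end{cases} \tag{20}$$

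Fix $N$ so large that, for every $\kappa\ge\Omega_1^2$:

- $\dot x>1$ on $[0,1]$, and $x>1$ on $[1,ND-\delta]$;
- $\dot x<0$ on $[ND-1,ND+1]$, and $x<0$ on $[ND+\delta,N-1]$.

Together with $x(0)>0$ and $x(t_1)=\{t_1\}$, these inequalities make the modulator reproduce $u$.

For $\varepsilon>0$, take the $N$-periodic response $(v,e)$ of (6) to $u$. The mean of $e$ is $-\kappa(t_1/N-D)/\varepsilon^2$. The zero-mean parts of $v$ and $e$ converge uniformly as $\varepsilon\to0$.

If $z>0$, keep $t_1=ND$ and choose the integration constant of $x$ so that $x(t_1)=\{t_1\}$. If $z=0$, then $x=\xi+e$, and the intermediate value theorem solves $x(t_1)=\{t_1\}$ with $t_1=ND+O(\varepsilon^2)$.

In both cases $x$ tends to (20) in $C^1$, uniformly for $\Omega\in[\Omega_1,\Omega_2]$. The strict inequalities persist, so this is a subharmonic orbit. ∎

**Example 1.** Take $D=1/2$ and $N=3$ in (20). Then $x(1)=\frac12+\frac\kappa8$ and $x(2)=\frac12-\frac\kappa8$. For any fixed $\kappa>4$ and small $\varepsilon$, there is thus a period-three orbit with duty cycles close to $(1,\frac12,0)$. Its existence rules out global stability, although (1) accepts every $\kappa<8$.

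## VI. Design-Oriented Form of the Result

### A. Limit on the crossover frequency

In physical units, (9) reads

$$\omega_{c,\rm cri}^3=(1+o(1))\,\frac{\omega_s^2\,\omega_0\,(1/Q_0-\alpha)}{4\pi^2\Lambda(D)} . \tag{21}$$

By Lemma 1, the asymptotic rule

$$\omega_c^3<0.488\;\omega_s^2\,\omega_0\,(1/Q_0-\alpha)$$

is sufficient at each fixed duty cycle. At $D=1/2$, its constant cannot be raised to $0.489$.

The boundary (21) differs from (1) in three ways.

1. The admissible gain $k_v$ is smaller by a factor of order $(\omega_s/\omega_0)^{2/3}$.
2. The load and the PI zero enter at leading order, through $1/Q_0-\alpha$.
3. The value $D=1/2$, which is the most favorable one in (1), is a worst case.

**Example 2.** Let $\omega_0/\omega_s=10^{-3}$, $Q_0=1$ and $D=1/2$. Rule (1) allows $\omega_c$ up to $0.45\,\omega_s$. The leading term of (21) gives $0.079\,\omega_s$ for proportional control and $0.063\,\omega_s$ for $\alpha=1/2$. These are evaluations of the asymptotic formula.

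### B. Required phase margin

For $\omega_c\gg\omega_0$, the phase margin of $T_v$ is $\varphi_m=(1+o(1))\,\gamma/\Omega$ radians. Near the boundary, condition (2) therefore becomes

$$\varphi_m>4\pi^2\Lambda(D)\,(\omega_c/\omega_s)^2 .$$

The coefficient is at most $2.05$. The right side is the margin needed to dissipate the energy that the modulator can supply on entering saturation.

## Conclusions

For the converter, controllers and limit considered in [1], inequality (2) is the asymptotically exact condition for global stability of the nominal orbit. It excludes subharmonics of every order, as well as quasiperiodic and chaotic motion. Once it fails, stable subharmonics appear while the nominal orbit is still locally stable, at gains far below period doubling.

The cube law comes from a simple balance. In one revolution, saturation can supply the energy $\Omega^2\Gamma$, while damping removes $\gamma J/\Omega$.

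The result is asymptotic, and the proof gives no numerical bound on how small $\omega_0/\omega_s$ must be. It does not cover uncancelled ESR zeros, lead compensation or discontinuous conduction.
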